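\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\lv}{\mathbf{l}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\Rm}{\mathscr{R}}
\newcommand{\Vm}{\mathscr{V}}
\newcommand{\Zm}{\mathscr{Z}}
\newcommand{\Lm}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
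\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Spherical Fano threefolds of type $N$]{An elementary proof of the
Manin--Peyre conjecture for smooth spherical Fano threefolds of type $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer, Br\"udern, Derenthal and Gagliardi proved the Manin--Peyre conjecture
for split Fano threefolds of types II.29, III.22 and III.19, with a thin set
removed in the first case. We give a short proof that also provides error
terms. All three cases are reduced to the distribution of the solutions of
$ab\equiv c^2 \pmod q$, and the only exponential sums that occur are quadratic
Gauss sums.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

A normal variety with an action of a connected reductive group is spherical
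when some orbit of a Borel subgroup is dense. For the group
$\SL_2\times\Gm^r$, the spherical varieties that are not horospherical fall
into two types, $T$ and $N$, according as the generic stabilizer projects onto
a maximal torus of $\SL_2$ or onto its normalizer. The smooth spherical Fano
threefolds were classified by Hofscheier \cite{Hof}. For flag varieties, toric
varieties and equivariant compactifications of vector groups, the conjecture
of Manin and Peyre \cite{FMT,Pey} on rational points of bounded height is
known by harmonic analysis \cite{FMT,BT,CLT}. The remaining threefolds in the
classification were treated, in split form over $\Q$, by Blomer, Br\"udern,
Derenthal and Gagliardi: four of type $T$ in \cite{BBDG1}, and three of type
$N$ in \cite{BBDG2}. A recent preprint of Takloo-Bighash, Tanimoto and
Tschinkel \cite{TTT} deals with compactifications of solvable and semisimple
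groups, and of certain homogeneous spaces under semisimple groups. The actions
considered here do not satisfy its hypotheses.

The proof for type $N$ in \cite{BBDG2} rests on the general counting theorem of
\cite{BBDG1}, which combines the circle method with multiple Dirichlet series.
For two of the threefolds, it also uses a desingularization of the ambient
toric variety and a computer verification of polyhedral conditions. For the
third, the equation
\begin{equation}\label{eq:main}
  ab-c^2=ywz^2
\end{equation}
is analyzed by two different methods, depending on the relative sizes of the
variables. These involve Weil's bound for Kloosterman sums, bounds for
Dirichlet $L$-functions, and triple Mellin integrals. In this paper we prove
the main theorem of \cite{BBDG2} without these tools. We use two ideas.

\medskip

The first removes $z$ from \eqref{eq:main}. Regard $(a,b,c)$ as a symmetric
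matrix. If this matrix is coprime to $z$ and has determinant $ywz^2$, then it
comes from a matrix of determinant $yw$ through a unique lattice of index $z$
in $\Z^2$. Every lattice therefore leads to the \emph{same} equation
\begin{equation}\label{eq:quadric}
  ab-c^2=yw,
\end{equation}
to be solved in a region whose volume depends on the lattice only through $z$.
Hence we need not know how the lattices are distributed, and one argument
covers all sizes of $z$. The few lattices with a very short vector are handled
by a divisor estimate, and this is where the thin set has to be removed.

The underlying correspondence between binary quadratic forms is classical and
goes back to Gauss and Lipschitz \cite{Lip}. Covering the solutions of a
congruence by lattices, and discarding the lopsided ones, is also a familiar
device. The closest instance is the work of Bonolis, Browning and Huang
\cite{BBH} on threefolds of type II.25. There, as in \cite{BHB}, lattices
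cover one range of the variables and the circle method covers another.

\medskip

The second idea is to read \eqref{eq:quadric}, which is also the torsor
equation of the other two threefolds, as a congruence modulo one of its
variables, in the manner of Dirichlet's hyperbola method. The moduli $a$ and
$y$ lead to the same congruence. A single estimate,
Proposition~\ref{prop:level}, thus serves all three varieties. Its proof is a
standard application of Poisson summation.

\medskip

We turn to the precise statement. Let $Q\subset\PP^4_\Q$ be the quadric
\eqref{eq:quadric}, with coordinates $(a:b:c:y:w)$. The three varieties are
the blow-ups in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
 & rk Pic & Mori--Mukai & blow-up of & center\\
\hline\hline
$X_1$ & 2 & II.29 & $Q$ & $\{y=w=0\}$\\
$X_2$ & 3 & III.22 & $\PP^1\times\PP^2$ & $\{(1:0)\}\times\{ab=c^2\}$\\
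$X_3$ & 3 & III.19 & $Q$ & $(0:0:0:0:1)$, $(0:0:0:1:0)$\\
\hline
\end{tabular}
\smallskip
\caption{The three threefolds}\label{tab}
\end{table}

Their Cox coordinates and the anticanonical heights $H_j$ of \cite{BBDG2} are
recalled in Section~\ref{sec:heights}. Let $T_j\subset X_j(\Q)$ consist of the
points at which a Cox coordinate vanishes and, if $j=1$, also of those at which
$-yw$ is a square. The latter points lift to a double cover, so $T_1$ is thin.
Put
\[
  N_j(B)=\#\{x\in X_j(\Q)\setminus T_j : H_j(x)\le B\}.
\]

\begin{theorem}\label{thm}
For $B\ge3$ and $\eps>0$ we have
\begin{align*}
  N_1(B)&=C_1B\log B+O_\eps\big(B(\log B)^{\eps}\big),\\
  N_j(B)&=C_jB(\log B)^2+O(B\log B)\qquad(j=2,3),
\end{align*}
where $C_j$ is Peyre's constant. In terms of the real densities
\eqref{eq:omega1} and \eqref{eq:omega2},
\[
  C_1=\frac{\omega_\infty(X_1)}{6\zeta(2)\zeta(3)},\qquad
  C_2=\frac{\omega_\infty(X_2)}{30\zeta(2)^3},\qquad
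  C_3=\frac{\omega_\infty(X_3)}{24\zeta(2)^3}=\frac54C_2 .
\]
\end{theorem}

This contains \cite[Theorem~1.1]{BBDG2}, where the relative errors are $o(1)$.

\subsection*{Notation}
We write $\xv=(a,b,c)$ and $\Delta=\Delta(\xv)=ab-c^2$. For a place $v$ of $\Q$
let $|\cdot|_v$ be the maximum norm, and put
\[
  m_v=|(y,w)|_v,\qquad M_v=\max\big(|\xv|_v,|\Delta|_v^{1/2}\big).
\]
In these three symbols we omit the index $v=\infty$. For $n\in\{2,3\}$ let
$\Zm_n$ be the set of $\xv\in\Z^3$ whose first $n$ coordinates have greatest
common divisor $1$. The symbol $\square$ stands for a square, possibly zero,
$\tau$ is the divisor function, and $e(x)=e^{2\pi ix}$. Implied constants may
depend on $\eps$, whose value may change from line to line.

\part{Heights and the expected constant}

\section{Heights and parametrization}\label{sec:heights}

The Cox coordinates arise by pulling back coordinates to the blow-up and
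factoring out the equations of the exceptional divisors.
\begin{itemize}
\item On $X_1$ the exceptional divisor is $z=0$, the blow-down is
  $(\xv:yz:wz)$, and $\Delta=ywz^2$.
\item On $X_2$ the exceptional divisor is $w=0$, the blow-down is
  $((s:tw),(a:b:c))$, and $\Delta=yw$.
\item On $X_3$ the exceptional divisors are $s=0$ and $t=0$, the blow-down is
  $(st\xv:s^2y:t^2w)$, and $\Delta=yw$.
\end{itemize}
In \cite{BBDG2} the variables $s,t,a,b,c,y,w,z$ are called
$x_{01},x_{02},x_{11},x_{12},x_{21},x_{31},x_{32},x_{33}$. With brackets
denoting classes in the Picard group, the formula for the canonical class of a
blow-up gives
\begin{equation}\label{eq:K}
\begin{aligned}
  -K_{X_1}&=3[a]-[z]=3[y]+2[z],\\
  -K_{X_j}&=2[s]+[y]+(j-1)[a]=2[t]+[w]+(5-j)[a]\qquad(j=2,3).
\end{aligned}
\end{equation}
An anticanonical section $F$ is given the norm $\|F\|_v=|F|_v/H_{j,v}$, where
\begin{equation}\label{eq:H}
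\begin{aligned}
  H_{1,v}&=\max\big(|\xv|_v,|z|_vm_v\big)^2m_v,\\
  H_{j,v}&=\max\big(|s^2y|_vM_v^{j-1},\,|st|_vM_v^3,\,|t^2w|_vM_v^{5-j}\big)
  \qquad(j=2,3),
\end{aligned}
\end{equation}
and $H_j=\prod_vH_{j,v}$. Expanding \eqref{eq:H} gives the monomials that
define the heights in \cite[\S11]{BBDG2}. For $j=2,3$ it also gives
$|st|_v|yw|_v^{3/2}$, which is the geometric mean of two of them and so does
not affect the maximum.

\begin{lemma}\label{lem:param}
{\rm(a)} $2N_1(B)$ is the number of $(\xv,y,w,z)\in\Z^5\times\N$ with
$H_{1,\infty}\le B$ and
\[
  \Delta=ywz^2,\quad \gcd(\xv,z)=\gcd(y,w)=1,\quad -yw\ne\square,\quad c\ne0.
\]
{\rm(b)} For $j=2,3$, $N_j(B)$ is the number of
$(\xv,s,t,y,w)\in\Zm_3\times\N^4$ with $H_{j,\infty}\le B$ and
\[
  |\Delta|=yw,\quad \gcd(s,w)=\gcd(t,sy)=1,\quad abc\ne0 .
\]
\end{lemma}

\begin{proof}
In both cases the coprimality conditions give $H_{j,p}=1$ for all primes $p$.

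(a) A rational point of $Q$ outside the conic has two primitive integral
representatives. Each is uniquely of the form $(\xv,yz,wz)$ with $z\in\N$ and
$\gcd(y,w)=1$. The condition $-yw\neq\square$ implies $yw\neq0$ and
$ab=c^2+ywz^2\ne0$.

(b) With $r=s/(tw)$, the blow-down is $((r:1),(a:b:c))$ for $j=2$ and
$(\xv:r\Delta:1/r)$ for $j=3$. So each point outside $T_j$ comes from exactly
two pairs $(\xv,r)\in\Zm_3\times\Q^\times$ with $abc\Delta\ne0$. The height is
even in $r$, so we may instead count the pairs with $r>0$. For such a pair, the
stated conditions and $r=s/(tw)$ have exactly one solution in $\N^4$: the
fraction $s/(tw)$ is reduced, and $w=\gcd(tw,\Delta)$. The Cox coordinates of
the point are obtained by giving $y$ the sign of $\Delta$.
\end{proof}

\section{Peyre's constant}

The $X_j$ are rational and have split Picard groups, so the constant predicted
in \cite{Pey} is
\begin{equation}\label{eq:peyre}
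  C_j=\alpha(X_j)\,\omega_\infty(X_j)\prod_p(1-p^{-1})^{\rk\Pic X_j}\omega_p(X_j).
\end{equation}
Here $\omega_v(X_j)=\int_{X_j(\Q_v)}\|\varpi^{-1}\|_v|\varpi|_v$ for any
nonzero rational $3$-form $\varpi$. Further, $\alpha(X_j)$ is the volume of the
set of linear forms $\ell$ on $\Pic X_j\otimes\R$ that are nonnegative on
effective classes and satisfy $\ell(-K)=1$. The measure is
$\mathrm d\ell/\mathrm d(\ell(-K))$, where $\mathrm d\ell$ gives the dual
lattice covolume $1$.

\subsection{The effective cone}
For $k\in\{1,2,3\}$ let
\[
  \Pi_k=\{(\xi,\eta)\in\R^2: 0\le\eta\le2\xi,\ k\xi+\eta\le1,\ (6-k)\xi-\eta\le1\}.
\]

\begin{lemma}\label{lem:alpha}
We have $\alpha(X_1)=\frac16$, $\alpha(X_2)=\frac12\area\Pi_1=\frac1{30}$ and
$\alpha(X_3)=\frac12\area\Pi_2=\frac1{24}$.
\end{lemma}

\begin{proof}
On $X_1$, the exceptional class $[z]$ and the class $[y]$ of a fiber of
$(y:w)$ are effective but not big, so they span the effective cone. They form a
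basis of $\Pic X_1$, and \eqref{eq:K} gives $\alpha(X_1)=1/6$.

Let $j=2,3$. By Borel's fixed point theorem, every effective divisor is
linearly equivalent to one that is stable under the action of $\Gm$ scaling
$s$. A stable prime divisor is either one of $s=0$, $t=0$, $y=0$, $w=0$, or the
pullback of a plane curve under $(a:b:c)$. Since $2[a]=[y]+[w]$, the effective
cone is spanned by $[s],[t],[y],[w]$. The classes $[a],[y],[s]$ form a basis of
$\Pic X_j$. By \eqref{eq:K}, the coordinates $\xi=\ell([a])$, $\eta=\ell([y])$
identify the set to be measured with $\Pi_{j-1}$, and the measure with
$\frac12\dd\xi\dd\eta$. The vertices of $\Pi_1$ are
$(0,0),(\frac15,0),(\frac13,\frac23)$, and those of $\Pi_2$ are
$(0,0),(\frac14,0),(\frac13,\frac13),(\frac14,\frac12)$.
\end{proof}

\subsection{The real densities}
Let $V$ be the affine cone of all $\vv=(\xv,y,w)$ satisfying
\eqref{eq:quadric}. Over each $\Q_v$ it carries the measure
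\[
  \mathrm d\nu=\frac{\mathrm d\xv\dd y}{|y|_v}=\frac{\mathrm d\xv\dd w}{|w|_v}
  =\frac{\mathrm da\dd c\dd y\dd w}{|a|_v}.
\]
We put $V_Y=\{\vv\in V(\R):Y\le m<2Y\}$.

On $X_1$ we normalize $a=z=1$ and take
$\varpi=\mathrm dc\wedge\mathrm dy\wedge\mathrm dw$. Then $\varpi^{-1}$ has the
same divisor as the section $a^3/z$, and we identify the two. (By the product
formula, a rational constant factor would not affect \eqref{eq:peyre}.) Hence
\begin{equation}\label{eq:omega1}
  \omega_v(X_1)=\int_{\Q_v^3}\frac{\mathrm dc\dd y\dd w}
  {|(1,c^2+yw,c,y,w)|_v^2\,|(y,w)|_v}.
\end{equation}

On $X_2$ and $X_3$ we normalize $a=t=w=1$, write $s=r$, and take
$\varpi=\mathrm db\wedge\mathrm dc\wedge\mathrm dr$. For $j=2$ the section
$\varpi^{-1}$ is $(tw)^2a^3/w$. For $j=3$, the form $\varpi/r$ has no zeros or
poles on the affine part of $Q$ where the first coordinate is nonzero. Hence
$r\varpi^{-1}$ is $(sta)^3/(st)^2$, where $r=sa/(tw)$. In both cases
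$\varpi^{-1}=t^2wa^{5-j}$, and so
\begin{equation}\label{eq:omega2}
\begin{aligned}
  \omega_v(X_j)&=\int_{\Q_v^2}A_v(1,b,c)\dd b\dd c,\\
  A_v(\xv)&=\int_{\Q_v}\frac{\mathrm dr}
  {\max(|r^2\Delta|_vM_v^{j-1},|r|_vM_v^3,M_v^{5-j})}.
\end{aligned}
\end{equation}
Splitting the last integral at $|r|_v=M_v^{2-j}$ and at
$|r|_v=M_v^{4-j}/|\Delta|_v$, we find
\begin{align}
  A_\infty(\xv)&=4M^{-3}(1+\log\kappa),\quad\text{where }
  \kappa=M/|\Delta|^{1/2}\ge1,\label{eq:Ainf}\\
  A_p(\xv)&=M_p^{-3}\big(1+p^{-1}+(1-p^{-1})\log_p(M_p^2/|\Delta|_p)\big).\label{eq:Ap}
\end{align}
In particular $\omega_v(X_2)=\omega_v(X_3)$.

The measures $\mathrm d\nu/(|\vv|_v^2m_v)$ and $A_v(\xv)\dd\xv$ are invariant
under scaling. On dividing the other coordinates by $a$, they become the
products of $\mathrm da/|a|_v$ with the measures that define $\omega_v(X_1)$
and $\omega_v(X_j)$ in \eqref{eq:omega1} and \eqref{eq:omega2}. Therefore
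\begin{equation}\label{eq:cone}
  \int_{V_Y}\frac{\mathrm d\nu}{|\vv|^2m}=2\omega_\infty(X_1)\log2,\qquad
  \int_{1\le M\le P}A_\infty(\xv)\dd\xv=2\omega_\infty(X_j)\log P
\end{equation}
for $P\ge1$ and $j=2,3$. Likewise, at a prime $p$ the two measures give mass
$(1-p^{-1})\omega_p$ to the set of vectors of norm $1$.

\subsection{The $p$-adic densities}
If $|\xv|_p=1$ and $p\mid\Delta$, then either $a$ is a unit, or $b$ is a unit
and $p$ divides $a$ and $c$. Solving for $b$ in the first case and for $a$ in
the second, we obtain
\begin{equation}\label{eq:conic}
  \vol\{\xv\in\Z_p^3:|\xv|_p=1,\ p^i\mid\Delta\}=(1-p^{-2})p^{-i}\qquad(i\ge1).
\end{equation}
The set is unchanged if $|\xv|_p=1$ is replaced by $|(a,b)|_p=1$.

\begin{lemma}\label{lem:euler}
The Euler product in \eqref{eq:peyre} equals $\zeta(2)^{-1}\zeta(3)^{-1}$ for
$j=1$, and $\zeta(2)^{-3}$ for $j=2,3$.
\end{lemma}

\begin{proof}
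Modulo any prime $p$, including $2$, the cone $V$ has $p^4-1$ nonzero points,
all of them smooth. So each primitive solution modulo $p^i$ has $\nu$-mass
$p^{-4i}$. By \eqref{eq:conic}, those with $y\equiv w\equiv0$ have total mass
$(1-p^{-2})p^{-2i}$. Thus
\begin{align*}
  (1-p^{-1})\omega_p(X_1)&=1-p^{-4}+\sum_{i\ge1}(p^i-p^{i-1})(1-p^{-2})p^{-2i}\\
  &=(1-p^{-2})(1+p^{-1}+p^{-2}).
\end{align*}
For $j=2,3$, \eqref{eq:Ap} and \eqref{eq:conic} give
\begin{align*}
  (1-p^{-1})\omega_p(X_j)&=(1+p^{-1})(1-p^{-3})+(1-p^{-1})\sum_{i\ge1}(1-p^{-2})p^{-i}\\
  &=(1-p^{-2})(1+p^{-1})^2.\qedhere
\end{align*}
\end{proof}

By Lemmas~\ref{lem:alpha} and \ref{lem:euler}, the constants
\eqref{eq:peyre} have the values stated in Theorem~\ref{thm}.

\part{Analysis of a quadratic congruence}

\section{Elementary bounds}

We call a subset of $\R^n$ \emph{tame} if it is defined by a Boolean
combination of $O(1)$ polynomial inequalities of degree $O(1)$, with arbitrary
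real coefficients. Implied constants may depend on these bounds, which are
absolute in all our applications. A tame set meets each line in $O(1)$
intervals. By the Tarski--Seidenberg theorem \cite[Chapter~2]{BCR}, applied
with the coefficients as parameters, projections of tame sets are tame. Part
(a) of the next lemma is a variant of Davenport's argument in \cite{Dav}. Let
\[
  \Vm=\{\vv\in V(\Z):\gcd(y,w)=1,\ -yw\ne\square\}.
\]

\begin{lemma}\label{lem:elem}
Let $1\le Y\le P$, $0<U\le P$ and $D>0$.
\begin{enumerate}
\item[(a)] If $\Rm\subset[-P,P]^3$ is tame, then both $\Rm^+=\Rm+[-U,U]^3$ and
  $\Rm^-=\{\xv:\xv+[-U,U]^3\subset\Rm\}$ have volume $\vol\Rm+O(UP^2)$.
\item[(b)] We have $\vol\{\xv\in\R^3:|\xv|\le P,\ |\Delta|\le D\}\ll PD$.
\item[(c)] For measurable $\mathscr S\subset\R^3$, the set
  $\{\vv\in V_Y:\xv\in\mathscr S\}$ has $\nu$-measure $O(\vol\mathscr S)$ and
  contains $O(Y^\eps\#(\mathscr S\cap\Z^3))$ points of $\Vm$.
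\item[(d)] We have $\nu\{\vv\in V_Y:|\xv|\le P\}\ll PY^2$ and
  $\#\{\vv\in V_Y\cap\Vm:|c|\le P\}\ll P^{1+\eps}Y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Enlarge or shrink $\Rm$ in one coordinate direction at a time. The
intermediate sets are tame, so each step changes the measure on each line in
that direction by $O(U)$.

(b) Put $a=u+u'$ and $b=u-u'$, so that $\Delta=u^2-u'^2-c^2$. For fixed $u$, the
point $(u',c)$ lies in a disc or annulus of area at most $2\pi D$.

(c) One of $|y|,|w|$ lies in $[Y,2Y)$, which gives the first claim. The second
is the divisor bound for $yw=\Delta\neq0$.

(d) The first bound follows from (b) and (c), since $|\Delta|\le4Y^2$ on $V_Y$.
For the second, fix $c,y,w$. Then $ab=c^2+yw$ is nonzero because
$-yw\ne\square$, and the divisor bound applies.
\end{proof}

\section{An asymptotic formula}

Throughout the rest of the paper, $\delta=1/25$. For $n\in\{2,3\}$ and
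$q\in\N$ put
\[
  \varrho_n(q)=\frac1q\prod_{p\mid q}(1-p^{-2})\prod_{p\nmid q}(1-p^{-n}).
\]
In particular $\varrho_2(q)=1/(\zeta(2)q)$.

\begin{prop}\label{prop:level}
Let $n\in\{2,3\}$ and $P\ge1$. For each $q$, let $\Rm_q\subset[-P,P]^3$ be a
tame set on which $a\Delta\ne0$. Then
\[
  \sum_{q\le P^{1+\delta}}\Big|\#\{\xv\in\Rm_q\cap\Zm_n:q\mid\Delta(\xv)\}
  -\varrho_n(q)\vol\Rm_q\Big|\ll P^{3-\delta}.
\]
\end{prop}

\begin{proof}
Let $\Lambda_d\subset\Z^3$ be the lattice on which $d$ divides the first $n$
coordinates. Let $\varrho(q,d)$ be the density in $\Z^3$ of the periodic set
$\{\xv\in\Lambda_d:q\mid\Delta\}$, and let $N(q,d)$ be the number of its points
in $\Rm_q$. By the Chinese remainder theorem and \eqref{eq:conic}, we have
$\sum_d\mu(d)\varrho(q,d)=\varrho_n(q)$. Put $D=P^{1/20}$. By M\"obius
inversion, it suffices to show that
\begin{equation}\label{eq:goal}
  \sum_{d\ge1}\sum_{q\le P^{1+\delta}}|N(q,d)-\varrho(q,d)\vol\Rm_q|\ll P^{3+\eps}/D.
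\end{equation}

For given $a'$ and $c$, the proportion of $b'$ with $d^2a'b'\equiv c^2\pmod q$
is at most $\gcd(d^2a',q)/q$. Averaging over $a'$ gives
$\varrho(q,d)\le\gcd(d^2,q)\tau(q)/(d^2q)$, whence
\begin{equation}\label{eq:rho}
  \sum_{q\le P^{1+\delta}}\varrho(q,d)\ll d^{-2}(dP)^\eps.
\end{equation}
Since $a\Delta\ne0$ on $\Rm_q$, we have $N(q,d)=0$ for $d>P$, and the divisor
bound gives $\sum_qN(q,d)\ll P^{3+\eps}d^{-2}$ for $d\le P$. This settles the
terms $d>D$ in \eqref{eq:goal}.

Now let $d\le D$ and $U=P/D$. Fix a smooth function $\phi\ge0$ of integral $1$
with support in $[-1,1]^3$. Convolving $U^{-3}\phi(\xv/U)$ with the
characteristic functions of $\Rm_q^+$ and $\Rm_q^-$ gives a majorant and a
minorant for that of $\Rm_q$. If $W$ is either of them, then
Lemma~\ref{lem:elem}(a) shows that
\[
  \widehat W(\mathbf 0)=\vol\Rm_q+O(P^3/D),\qquad
  \widehat W(\hv)\ll P^3(1+U|\hv|)^{-4}.
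\]
We detect $q\mid\Delta$ by the additive characters $e(r\Delta/k)$ with $k\mid q$
and $\gcd(r,k)=1$, and apply Poisson summation on the cosets of $k\Lambda_d$.
This gives
\[
  \sum_{\substack{\xv\in\Lambda_d\\ q\mid\Delta}}W(\xv)
  =\frac1q\sum_{k\mid q}\sum_{\substack{r\bmod k\\ \gcd(r,k)=1}}\sum_{\hv}
  \frac{\widehat W(\hv)}{k^3d^n}\sum_{\xv\in\Lambda_d/k\Lambda_d}
  e\Big(\frac{r\Delta(\xv)}k+\hv\cdot\xv\Big),
\]
where $\hv$ runs over the dual of $k\Lambda_d$, a sublattice of
$(kd)^{-1}\Z^3$. The terms $\hv=\mathbf0$ contribute
$\varrho(q,d)\widehat W(\mathbf0)$.

In a basis of $\Lambda_d$, the Hessian matrix of $\Delta$ has determinant
$2d^{2n}$, so its kernel modulo $k$ has at most $2d^{2n}$ elements. Squaring and
differencing therefore bounds the inner Gauss sum by $(2d^{2n}k^3)^{1/2}$. Also
$\sum_{\hv\ne\mathbf0}|\widehat W(\hv)|\ll P^3(kd/U)^3=(kdD)^3$. So the terms
$\hv\ne\mathbf0$ contribute $O(q^{-1}\sum_{k\mid q}k^{5/2}d^3D^3)$, and we
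conclude that
\[
  N(q,d)-\varrho(q,d)\vol\Rm_q\ll\varrho(q,d)P^3/D+q^{3/2}d^3D^3.
\]
Summing over $q$ and $d\le D$ gives \eqref{eq:goal}, by \eqref{eq:rho} and
because $P^{5(1+\delta)/2}D^7=P^3/D$.
\end{proof}

From now on we identify $\xv$ with the matrix
$\left(\begin{smallmatrix}a&c\\c&b\end{smallmatrix}\right)$. For
$g\in\SL_2(\R)$, the map $(\xv,y,w)\mapsto(g\xv g^\top,y,w)$ preserves $V_Y$ and
$\nu$. For $g\in\SL_2(\Z)$ it also preserves $\Vm$.

\begin{cor}\label{cor:quadric}
Let $1\le Y\le P$, and let $\Rm\subset V_Y\cap[-P,P]^5$ be tame. Uniformly in
squarefree $d\in\N$ and primitive row vectors $\lv=(l_1,l_2)\in\Z^2$, we have
\[
  \#\{\vv\in\Rm\cap\Vm:d\mid\lv\xv\lv^\top\}
  =\frac{\nu(\Rm)}{\zeta(2)d}+O(P^{3-\delta/8}).
\]
\end{cor}

\begin{proof}
First let $\lv=(1,0)$, so that the condition is $d\mid a$. We delete from $\Rm$
the points with $|a|\le P^{1/2}$ or $by=0$. By Lemma~\ref{lem:elem}(c), this
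changes the count and the measure by $O(P^{5/2+\eps})$. Next we drop the
condition $-yw\ne\square$. It fails for $O(Y)$ coprime pairs $(y,w)$, and now
$c^2+yw=ab\ne0$, so this adds $O(P^{2+\eps})$ points.

For fixed $a$, let $\Rm_a$ be the set of triples $(y,-w,c)$ that come from
points of $\Rm$. Since $\Delta(y,-w,c)=-ab$, we are counting the points of
$\Rm_a\cap\Zm_2$ at which $a$ divides $\Delta$. We apply
Proposition~\ref{prop:level} with $q=|a|$, once for each sign of $a$, and find
that their total number is
\[
  \frac1{\zeta(2)}\sum_{d\mid a,\ a\ne0}\frac{\vol\Rm_a}{|a|}+O(P^{3-\delta}).
\]
For fixed $(c,y,w)$, the real $a$ with $(y,-w,c)\in\Rm_a$ fill $O(1)$ intervals
in $|a|>P^{1/2}$. On each of them
$\sum_{d\mid a}|a|^{-1}=d^{-1}\int|a|^{-1}\dd a+O(P^{-1/2})$. Integrating over
$(c,y,w)$ proves the claim for $\lv=(1,0)$, with the better error
$O(P^{3-\delta})$.

Now let $\lv$ be arbitrary, and suppose that $d\le P^{\delta/7}$. Put
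$f=\gcd(l_1,d)$, and choose $1\le u\le d$ with $u\equiv1\pmod f$ and
$ul_1\equiv fl_2\pmod{d/f}$. The vector $(f,u)$ is primitive and is
proportional to $\lv$ modulo each prime factor of $d$. It is the first row of
some $\gamma\in\SL_2(\Z)$ with entries $O(d)$. Applying $\gamma$ reduces us to
the first case, with $O(d^2P)$ in place of $P$. The error is
$O(d^6P^{3-\delta})=O(P^{3-\delta/7})$.

Finally, let $d>P^{\delta/7}$. The condition $d\mid\lv\xv\lv^\top$ defines a
sublattice of index $d$ in $\Z^3$, which has $O(P^3/d+P^2)$ points in
$[-P,P]^3$. By Lemma~\ref{lem:elem}(c), the count and the main term are both
$O(P^{3-\delta/7+\eps})$.
\end{proof}

\part{Proof of Theorem \ref{thm}}

\section{The variety $X_1$}

\subsection{Lattices}
Let $\Lm(z)$ be the set of lattices $L\subset\Z^2$ such that $\Z^2/L$ is cyclic
of order $z$. It has $\psi(z)=z\prod_{p\mid z}(1+p^{-1})$ elements. Let
$\lambda(L)$ be the Euclidean length of a shortest nonzero vector of $L$.
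Choosing a reduced basis, we write $L=g_L\Z^2$, where $\det g_L=z$ and the
columns of $g_L$ have lengths $\lambda(L)$ and $O(z/\lambda(L))$. In particular
$\lambda(L)^2\ll z$.

\begin{lemma}\label{lem:descent}
Let $\xv'\in\Z^3$ satisfy $z^2\mid\Delta(\xv')$ and $\gcd(\xv',z)=1$. Then
$\xv'=g_L\xv g_L^\top$ for exactly one pair $(L,\xv)\in\Lm(z)\times\Z^3$.
\end{lemma}

\begin{proof}
Put $L=\xv'\Z^2+z\Z^2$. If $p\mid z$, then a diagonal entry of $\xv'$ is a
$p$-adic unit. Completing the square, we obtain
$\xv'=\gamma\diag(u,z^2u')\gamma^\top$ with $\gamma\in\GL_2(\Z_p)$,
$u\in\Z_p^\times$ and $u'\in\Z_p$. Hence
$L\otimes\Z_p=\gamma\diag(1,z)\Z_p^2$. If $p\nmid z$, then
$L\otimes\Z_p=\Z_p^2$. It follows that $L\in\Lm(z)$ and that
$\xv=g_L^{-1}\xv'g_L^{-\top}$ is integral at every prime. If $(L',\xv'')$ is any
pair with the required property, then $L'$ contains $\xv'\Z^2$ and $z\Z^2$. So
$L'\supset L$, and comparing indices gives $L'=L$.
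\end{proof}

\begin{lemma}\label{lem:short}
For $Z\ge1$ and $E>0$ we have
\[
  \sum_{z\le Z}\ \sum_{L\in\Lm(z),\ \lambda(L)^2\le EZ}(Z/z)^{5/4}\ll E^{1/2}Z^2.
\]
\end{lemma}

\begin{proof}
Consider the range $Z'/2<z\le Z'$. There are $O(\min(Z',EZ))$ choices for the
first column of $g_L$. Let $f$ be the greatest common divisor of its entries.
Then $f\mid z$, and for each such $z$ there are $f$ choices for the second
column modulo the first. So the range contains
$O(Z'\min(Z',EZ))=O(Z'^{3/2}(EZ)^{1/2})$ lattices. Now sum over
$Z'=Z,Z/2,Z/4,\dots$.
\end{proof}

\subsection{The count for one lattice}
In Lemma~\ref{lem:param}(a) we may allow $c=0$ at the cost of
$O(B^{2/3+\eps})$. Indeed, there are $O(B^{2/3})$ triples $(y,w,z)$ with
$1\le z^2m^3\le B$, and the divisor bound applies to $ab=ywz^2$. We split the
count into the ranges $Y\le m<2Y$, where $Y\le B^{1/3}$ runs over
$1,2,4,\dots$, and put $Z=(B/Y^3)^{1/2}$. The height condition implies
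$z\le Z$. By Lemma~\ref{lem:descent},
\begin{equation}\label{eq:N1}
  2N_1(B)=\sum_Y\sum_{z\le Z}\sum_{L\in\Lm(z)}n_Y(L)+O(B^{2/3+\eps}),
\end{equation}
where $n_Y(L)$ is the number of $\vv\in\Vm$ with $\gcd(g_L\xv g_L^\top,z)=1$ in
the tame set
\[
  \Rm_L=\{\vv\in V_Y:\max(|g_L\xv g_L^\top|,zm)^2m\le B\}.
\]
Since $z^{-1/2}g_L\in\SL_2(\R)$, the measure of this set does not depend on
$L\in\Lm(z)$:
\[
  \nu(\Rm_L)=I_Y(z):=\nu\{\vv\in V_Y:z^2|\vv|^2m\le B\}.
\]

\begin{prop}\label{prop:X1}
With $\theta=\delta/32$, we have
\[
  \sum_{z\le Z}\sum_{L\in\Lm(z)}\Big|n_Y(L)-\frac{\varphi(z)}{\zeta(2)z}I_Y(z)\Big|
  \ll B\min\big(Y^\eps,\,Y^{-\theta/3}(\log B)^2\big).
\]
\end{prop}

\begin{proof}
On $\Rm_L$ we have $|g_L\xv g_L^\top|\le YZ$. The two rows of $g_L^{-1}$ have
lengths $O(1/\lambda(L))$, and the product of their lengths is $O(1/z)$. Hence
\begin{equation}\label{eq:size}
  |\xv|\ll YZ/\lambda(L)^2,\qquad |c|\ll YZ/z\qquad(\vv\in\Rm_L).
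\end{equation}
The second bound and Lemma~\ref{lem:elem}(d) give
$n_Y(L)\ll(Z/z)^{5/4}Y^{3+\eps}$. The same lemma gives $I_Y(z)\ll(Z/z)Y^3$. By
Lemma~\ref{lem:short}, the lattices with $\lambda(L)^2\le EZ$ therefore
contribute $O(E^{1/2}BY^\eps)$. If $E$ is a large constant, these are all the
lattices, and the first bound follows.

For the second bound we take $E=Y^{-\theta}$, so that these lattices contribute
$O(BY^{-\theta/3})$. For each remaining lattice, \eqref{eq:size} shows that
$|\vv|\ll Y^{1+\theta}$ on $\Rm_L$. Write $g_L=\gamma_1\diag(1,z)\gamma_2$ with
$\gamma_i\in\GL_2(\Z)$, and let $\lv$ be the first row of $\gamma_2$. A divisor
$d$ of $z$ divides $g_L\xv g_L^\top$ if and only if it divides
$\lv\xv\lv^\top$. Since $(1+\theta)(3-\delta/8)\le3-\theta$, M\"obius inversion
and Corollary~\ref{cor:quadric} yield
\[
  n_Y(L)=\sum_{d\mid z}\frac{\mu(d)}{\zeta(2)d}I_Y(z)+O(\tau(z)Y^{3-\theta}).
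\]
The claim follows because $\sum_{z\le Z}\psi(z)\tau(z)\ll Z^2(\log B)^2$.
\end{proof}

\subsection{The main term}
We insert Proposition~\ref{prop:X1} into \eqref{eq:N1}, using the first bound
for $Y\le(\log B)^{6/\theta}$ and the second otherwise. With
$u(\vv)=(B/(|\vv|^2m))^{1/2}$, this gives
\[
  2N_1(B)=\frac1{\zeta(2)}\sum_Y\int_{V_Y}\sum_{z\le u(\vv)}
  \frac{\varphi(z)\psi(z)}z\dd\nu+O\big(B(\log B)^\eps\big).
\]
Since $\varphi(z)\psi(z)/z=z\sum_{d\mid z}\mu(d)d^{-2}$, the inner sum is
$u^2/(2\zeta(3))+O(u^{3/2})$ for all $u>0$. For $R=1,2,4,\dots$, the part of
$V_Y$ with $RY\le|\vv|<2RY$ has measure $O(RY^3)$ by Lemma~\ref{lem:elem}(d),
and there $u\le Z/R$. Hence $u^2$ is integrable on $V_Y$, and
\[
  \sum_Y\int_{V_Y}u^{3/2}\dd\nu\ll\sum_YZ^{3/2}Y^3=\sum_Y(BY)^{3/4}\ll B.
\]
By \eqref{eq:cone}, $\int_{V_Y}u^2\dd\nu=2B\omega_\infty(X_1)\log2$ for each of
the $(\log B)/(3\log2)+O(1)$ values of $Y$. We conclude that
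\[
  N_1(B)=\frac{\omega_\infty(X_1)}{6\zeta(2)\zeta(3)}B\log B+O\big(B(\log B)^\eps\big).
\]

\section{The varieties $X_2$ and $X_3$}

For $k\in\{1,2,3\}$, let $N^{(k)}(B)$ be the count in Lemma~\ref{lem:param}(b)
with the height condition replaced by
\[
  y\le w,\qquad\max(s^2yM^k,\,stM^3,\,t^2wM^{4-k})\le B.
\]
Define $N^{(k)}_<(B)$ in the same way with $y<w$. Interchanging $(s,y)$ with
$(t,w)$ shows that
\begin{equation}\label{eq:switch}
  N_j(B)=N^{(j-1)}(B)+N^{(5-j)}_<(B).
\end{equation}
We treat $N^{(k)}(B)$. The argument and the result are the same for
$N^{(k)}_<(B)$, since the regions below remain tame and change only by null
sets.

\subsection{Summation over $\xv$}
After eliminating $w=|\Delta|/y$, the vector $\xv$ is confined to the tame set
$\Rm(s,t,y)$ defined by
\[
  abc\ne0,\quad y^2\le|\Delta|,\quad s^2yM^k\le B,\quad stM^3\le B,\quad
  t^2|\Delta|M^{4-k}\le By.
\]
M\"obius inversion of the condition $\gcd(s,w)=1$ gives
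\begin{equation}\label{eq:moebius}
  N^{(k)}(B)=\sum_{\substack{s,t,y\\ \gcd(t,sy)=1}}\sum_{d\mid s}\mu(d)\,
  \#\{\xv\in\Rm(s,t,y)\cap\Zm_3:dy\mid\Delta\}.
\end{equation}
Put $\vartheta(s,t,y)=y\sum_{d\mid s}\mu(d)\varrho_3(dy)$ if $\gcd(t,sy)=1$, and
$\vartheta(s,t,y)=0$ otherwise.

\begin{lemma}\label{lem:sumx}
We have
\[
  N^{(k)}(B)=\int_{1\le M\le B^{1/3}}F(\xv)\dd\xv+O(B\log B),\qquad
  F(\xv)=\sum_{\substack{s,t,y\in\N\\ \xv\in\Rm(s,t,y)}}\frac{\vartheta(s,t,y)}y.
\]
\end{lemma}

\begin{proof}
The integral is what \eqref{eq:moebius} becomes when each cardinality is
replaced by $\varrho_3(dy)\vol\Rm(s,t,y)$. To bound the error, we restrict to
$P/2\le M<P$, where $P=2,4,8,\dots$. Then $y\le P$ and $st\le8B/P^3$, so there
are $O(B(\log B)/(dP^3))$ pairs $(s,t)$ with $d\mid s$.

For $d\le P^\delta$ and fixed $s,t$, Proposition~\ref{prop:level} with $q=dy$
bounds the sum of the errors over $y$ by $O(P^{3-\delta})$. For $d>P^\delta$ we
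sum over $(s,t)$ first and estimate trivially. There are $O(P^{3+\eps})$
triples $(\xv,d,y)$ with $dy\mid\Delta\ne0$, and in the main terms we use
$\varrho_3(dy)\le1/(dy)$. Both ranges of $d$ thus contribute
$O(P^{\eps-\delta}B\log B)$, which is summable over $P$.
\end{proof}

\subsection{Summation over $s,t,y$}

\begin{lemma}\label{lem:theta}
We have $\vartheta(s,t,y)=\sum_{d_1\mid s,\,d_2\mid t,\,d_3\mid y}\beta(\dv)$,
where
\[
  \sum_{\dv\in\N^3}\frac{|\beta(\dv)|}{(d_1d_2d_3)^{3/4}}<\infty,\qquad
  \sum_{\dv\in\N^3}\frac{\beta(\dv)}{d_1d_2d_3}=\frac1{\zeta(2)^3}.
\]
\end{lemma}

\begin{proof}
We have $\vartheta=\prod_p\vartheta_p$, where $\vartheta_p=0$ if
$p\mid\gcd(t,sy)$. Otherwise, with $r=1/p$,
\[
  \vartheta_p=\begin{cases}
  1-r^3,&p\nmid sy,\\
  1-r^2,&p\nmid s,\ p\mid y,\\
  1-r,&p\mid s,\ p\nmid y,\\
  (1-r)(1-r^2),&p\mid s,\ p\mid y.\end{cases}
\]
Define $\beta$ by M\"obius inversion. It is supported on triples of squarefree
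numbers and is a product of local factors. The factor at $p$ is $1-r^3$ if $p$
divides no $d_i$, it is $O(r)$ if $p$ divides exactly one $d_i$, and it is
$O(1)$ otherwise. So the first series is $\prod_p(1+O(p^{-3/2}))$. The Euler
factor of the second series is the mean value of $\vartheta_p$, namely
\[
  (1-r)^2(1-r^3)+r(1-r)^2(1-r^2)+r(1-r)^3+r^2(1-r)^2(1-r^2)=(1-r^2)^3.\qedhere
\]
\end{proof}

Let $\ell_k(\xi)$ be the length of $\{\eta\le\xi:(\xi,\eta)\in\Pi_k\}$, and
recall $A_\infty$ and $\kappa$ from \eqref{eq:Ainf}.

\begin{lemma}\label{lem:F}
Let $\xv\in\R^3$ satisfy $abc\Delta\ne0$ and $M=B^\xi$ with $0\le\xi\le1/3$. Then
\[
  F(\xv)=\frac{B\log B}{4\zeta(2)^3}A_\infty(\xv)\ell_k(\xi)+O(B\kappa M^{-3}).
\]
\end{lemma}

\begin{proof}
Put $S=(B/(yM^k))^{1/2}$ and $T=(By/(|\Delta|M^{4-k}))^{1/2}$, so that
$ST=B\kappa M^{-3}$. In the sum defining $F$, we may restrict $y$ to the
(possibly empty) interval
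\[
  J=\{y\in\R:1\le y\le|\Delta|^{1/2},\ S\ge1,\ T\ge1\}.
\]
The pair $(s,t)$ then ranges over the region $0<s\le S$, $0<t\le T$,
$st\le BM^{-3}$. Its area is $BM^{-3}(1+\log\kappa)=BA_\infty(\xv)/4$. The region
is closed under decreasing either coordinate. Hence the number of its points in
$d_1\N\times d_2\N$ differs from $BA_\infty(\xv)/(4d_1d_2)$ by at most
\[
  \frac{ST}{d_1d_2}\min\Big(1,\frac{d_1}S+\frac{d_2}T\Big)
  \le\frac{B\kappa M^{-3}}{(d_1d_2)^{3/4}}\big(S^{-1/4}+T^{-1/4}\big).
\]
As functions of $y$, the quantities $S^{-1/4}$ and $T^{-1/4}$ are proportional
to $y^{1/8}$ and $y^{-1/8}$, and they are at most $1$ on $J$. Therefore
\[
  \sum_{\substack{y\in J\\ d_3\mid y}}\frac{S^{-1/4}+T^{-1/4}}y\ll\frac1{d_3},
  \qquad\text{while}\qquad
  \sum_{\substack{y\in J\\ d_3\mid y}}\frac1y
  =\frac1{d_3}\int_J\frac{\mathrm dy}y+O\Big(\frac{\log2d_3}{d_3}\Big).
\]
By Lemma~\ref{lem:theta}, it follows that
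\[
  F(\xv)=\frac{BA_\infty(\xv)}{4\zeta(2)^3}\int_J\frac{\mathrm dy}y+O(B\kappa M^{-3}).
\]
Replacing $|\Delta|$ by $M^2$ in the conditions that define $J$ changes the
integral by $O(\log\kappa)$. This is acceptable since
$A_\infty(\xv)\log\kappa\ll\kappa M^{-3}$. The substitution $y=B^\eta$ then
turns the integral into $\ell_k(\xi)\log B$.
\end{proof}

\subsection{The main term}
By Lemma~\ref{lem:elem}(b), the set where $P\le M<2P$ and $\kappa\ge R$ has
volume $O(P^3R^{-2})$. So $\kappa M^{-3}$ has integral $O(1)$ over
$P\le M<2P$. Thus $\omega_\infty(X_j)$ is finite, and the error term in
Lemma~\ref{lem:F} contributes $O(B\log B)$ in Lemma~\ref{lem:sumx}. By
\eqref{eq:cone}, the image of the measure $A_\infty(\xv)\dd\xv$ under
$\xv\mapsto\xi$ is $2\omega_\infty(X_j)\log B\dd\xi$. Hence
\[
  N^{(k)}(B)=\frac{\omega_\infty(X_j)}{2\zeta(2)^3}
  \area\big(\Pi_k\cap\{\eta\le\xi\}\big)B(\log B)^2+O(B\log B).
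\]
The map $(\xi,\eta)\mapsto(\xi,2\xi-\eta)$ preserves area and takes
$\Pi_{5-j}\cap\{\eta\le\xi\}$ to $\Pi_{j-1}\cap\{\eta\ge\xi\}$. The two areas
that arise from \eqref{eq:switch} therefore add up to $\area\Pi_{j-1}$, which
is $2\alpha(X_j)$ by Lemma~\ref{lem:alpha}. We obtain
\[
  N_j(B)=\frac{\alpha(X_j)\,\omega_\infty(X_j)}{\zeta(2)^3}B(\log B)^2+O(B\log B)
  \qquad(j=2,3),
\]
and Theorem~\ref{thm} is proved.\qed

\end{document}
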